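# The endpoint modulus of continuity for the p-Laplace Neumann problem in metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capogna, Gibara, Korte and Shanmugalingam proved that solutions of the $p$-Laplace Neumann problem with Morrey data of scaling exponent $\lambda$ are $\lambda$-Hölder continuous, provided $\lambda$ is less than the Hölder exponent $\tau$ of $p$-harmonic functions. We treat the remaining range $\lambda\ge\tau$. The modulus of continuity is $r^\tau\exp(K\sqrt{\log(1/r)})$ for $\lambda=\tau$, and $r^\tau\log^K(1/r)$ for $\lambda>\tau$. The latter improves to $r^\tau$ if $p=2$, or if $\tau$ comes from a one-step oscillation estimate. For every $p\ne2$ we show that both general moduli are optimal up to the value of $K$. In particular, $\tau$-Hölder continuity can fail even for Lipschitz data.

## 1. Introduction

### Setting

Fix $1<p<\infty$. We use the hypotheses of [CGKS]:

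**(H)** $\Omega$ is a bounded John domain with complete closure $X$. The measure $\mu$ is doubling on $X$ and supports a $p$-Poincaré inequality. The boundary $\partial\Omega$ is uniformly perfect and carries a measure $\nu$ with $\nu(B(\xi,r))\approx r^{-\Theta}\mu(B(\xi,r))$ for $\xi\in\partial\Omega$ and $r<2\operatorname{diam}\partial\Omega$, where $0<\Theta<p$.

All balls are balls of $X$, and $\nabla$ is a Cheeger gradient. Fix $R_0\le\frac18\operatorname{diam}X$. For a signed Radon measure $\sigma$, a function $u\in N^{1,p}(O)$ is a *solution* in an open set $O\subset X$ if
$$\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,d\mu=\int\varphi\,d\sigma \tag{1.1}$$
for all Lipschitz $\varphi$ with compact support in $O$. If $\sigma=0$, then $u$ is *$p$-harmonic*. The Neumann problem is the case $O=X$, $\sigma=f\nu$.

We assume that for some $M,\lambda>0$,
$$|\sigma|(B(x,r))\le M^{p-1}r^{\lambda(p-1)-p}\mu(B(x,r)),\qquad x\in X,\ r\le R_0. \tag{1.2}$$
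For $\sigma=f\nu$ this is the condition $f\in M^{1,-(\alpha+\Theta)}$ of [CGKS], with $\lambda=(p+\alpha)/(p-1)$.

Call $\tau\in(0,1]$ *admissible*, with constant $A>1$, if
$$\operatorname{osc}_{B(x,r)}v\le A(r/R)^\tau\operatorname{osc}_{B(x,R)}v,\qquad r\le R\le R_0, \tag{1.3}$$
whenever $v$ is $p$-harmonic in $B(x,R)$. Call $\tau$ a *one-step exponent* if, for some fixed $\vartheta\in(0,\frac12]$, all such $v$ satisfy
$$\operatorname{osc}_{B(x,\vartheta R)}v\le\vartheta^\tau\operatorname{osc}_{B(x,R)}v. \tag{1.4}$$
One-step exponents are admissible. The De Giorgi argument of [KS] produces its exponent in this form.

### Previous results

The best known result for this problem is [CGKS, Theorem 1.7]: if $\lambda<\tau$ and $f\in L^{p'}(\nu)$, then $u\in C^{0,\lambda}(X)$. Earlier results for nonnegative measures are due to Kilpeläinen [K] in $\mathbb R^n$ and Mäkäläinen [M1] in metric spaces.

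For $\lambda\ge\tau$, [CGKS, Remark 1.12] gives $C^{0,\tau-\iota}$ for every $\iota>0$ and leaves $C^{0,\tau}$ open. The question matters when $\tau$ is the largest admissible exponent. The same loss appears in the Euclidean theory [T].

For fully nonlinear equations $F(D^2u)=f$ in $\mathbb R^n$, Sobral and Teixeira [ST] recently replaced the analogous loss by the factors $\log^K(1/r)$ and $\exp(K\sqrt{\log(1/r)})$. They leave open whether the logarithmic loss is necessary.

### New results

Put $\kappa=\min\{1,p-1\}$.

**Theorem A.** *Let $\tau$ be admissible, let (1.2) hold with $\lambda\ge\tau$, and let $u$ be a solution in $B(x,2R)$, where $2R\le R_0$. Then $u$ has a continuous representative, and for $0<r\le R$,*
$$\operatorname{osc}_{B(x,r)}u\le C\Big(\frac rR\Big)^\tau\Phi\Big(\log\frac{eR}{r}\Big)\Big(\operatorname{osc}_{B(x,2R)}u+MR^\lambda\Big),$$
*with $\Phi$ as follows.*

1. *If $\lambda>\tau$, then $\Phi(L)=L^K$ with $K=\log A/\log\big(1+\kappa(\lambda-\tau)/\tau\big)$.*
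2. *If $\lambda=\tau$, then $\Phi(L)=e^{K\sqrt L}$ for any $K>\sqrt{2\tau\kappa^{-1}\log A}$.*
3. *If $p=2$, or if $\tau$ is a one-step exponent, then $\Phi=1$ for $\lambda>\tau$, and $\Phi(L)=L^{1/\kappa}$ for $\lambda=\tau$.*

*The constant $C$ is independent of $u,\sigma,M,x,r,R$.*

The proof uses only completeness, doubling and the Poincaré inequality, and does not need $f\in L^{p'}$. For $\lambda>\tau$, part 3 gives the $C^{0,\tau}$ regularity up to the boundary left open in [CGKS] for the exponent of [KS]. The same moduli hold for the fractional $p$-Laplace equation of [CGKS], whose solutions are traces of Neumann solutions.

Our main result is that the losses in parts 1 and 2 really occur.

**Theorem B.** *Let $p\ne2$, $0<\Theta<p$, $0<\tau\le\min\{1,\frac{p-\Theta}{p-1}\}$ and $K>0$. For each statement below there are a uniform domain satisfying (H) for which $\tau$ is admissible, a Neumann solution $u$ with datum $f$, and points $\xi_n\ne\zeta_n$ of $\partial\Omega$ with $d_n=d(\xi_n,\zeta_n)\to0$, for which the statement holds.*

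1. *$f$ is Lipschitz, and $|u(\xi_n)-u(\zeta_n)|\ge d_n^\tau\log^K(1/d_n)$.*
2. *$f\in L^{p'}(\nu)$, the measure $f\nu$ satisfies (1.2) with $\lambda=\tau$, and $|u(\xi_n)-u(\zeta_n)|\ge d_n^\tau\exp\big(K\sqrt{\log(1/d_n)}\big)$.*

Bounded data satisfy (1.2) for every $\lambda\le\frac{p-\Theta}{p-1}$, and for larger $\lambda$ only $f=0$ does. So Theorem B covers every nontrivial pair $\lambda\ge\tau$.

For $p=2$ the logarithm in part 3 is also needed in general. The classical example is $\operatorname{Re}(z\log z)$ on $(-1,1)\times(0,1)$, where $\lambda=\tau=1$.

We do not determine the best $K$ for a given space. Our examples are weighted metric graphs, so they do not decide the corresponding question for the equations of [ST].

## 2. Proof of Theorem A

Standard facts about Newtonian spaces can be found in [BB]. Write
$$G_u(y,r)=r\Big(\frac1{\mu(B(y,r))}\int_{B(y,r)}|\nabla u|^p\,d\mu\Big)^{1/p}.$$
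To *normalize* a ball $B$ of radius $R$, replace $d,\mu,\sigma$ by $d/R$, $\mu/\mu(B)$, $R^p\sigma/\mu(B)$. This preserves (1.1) and replaces $M$ by $MR^\lambda$.

We need a form of Adams' inequality; compare [M2].

**Lemma 1.** *Let $B$ be normalized and $\beta>0$. Let $\omega\ge0$ be a Radon measure on $B$ with $\omega(B(y,r))\le C_1r^{\beta-p}\mu(B(y,r))$ for $y\in B$ and $r\le\frac12$. Then $\omega(B)\le C$, and for some $q>p$,*
$$\|\varphi\|_{L^q(\omega)}\le C\|\nabla\varphi\|_{L^p(\mu)},\qquad\varphi\in N_0^{1,p}(B).$$

*Proof.* By covering, the hypothesis extends to $r\le5$, and $\omega(B)\le C$. Let $\varphi$ be Lipschitz with compact support in $B$ and $\|\nabla\varphi\|_p=1$. The Poincaré inequality and telescoping give
$$|\varphi(y)|\le C+C\sum_{j\ge0}G_\varphi(y,2^{-j}).$$
If $|\varphi(y)|>t\ge2C$, then some $r=2^{-j}$ satisfies $G_\varphi(y,r)\ge ct\,r^{\beta/(2p)}$. By doubling, for a fixed $Q>0$,
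$$I:=t^{-p}\int_{B(y,r)}|\nabla\varphi|^p\,d\mu\ge c\,r^{\beta/2-p}\mu(B(y,r))\ge c\,r^Q.$$
Hence $\omega(B(y,5r))\le Cr^{\beta/2}I\le CI^{1+\beta/(2Q)}$.

The $5r$-covering lemma now gives $\omega(\{|\varphi|>t\})\le Ct^{-p(1+\beta/(2Q))}$. This proves the inequality for $p<q<p(1+\beta/(2Q))$. In particular $\omega$ vanishes on sets of capacity zero, and the inequality extends to $N_0^{1,p}(B)$ by density. ∎

Thus (1.1) extends to Sobolev test functions. The *replacement* of $u$ in a ball $B$ is the $p$-harmonic function $v$ with $u-v\in N_0^{1,p}(B)$.

For vectors $\xi,\zeta$ and $0<\eta\le1$,
$$|\xi-\zeta|^p\le C\eta^{-(2-p)_+}\big(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta\big)\cdot(\xi-\zeta)+\eta^p|\xi|^p.$$
For $p\ge2$ this is standard. For $p<2$ the inner product is at least $c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$, and either $|\xi-\zeta|\le\eta|\xi|$ or $|\xi|+|\zeta|\le3|\xi-\zeta|/\eta$.

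Put $w=\pm(u-v)$ and $w_k=(w-k)_+$ for $k\ge0$. Testing both equations with $w_k$ gives
$$\int_B|\nabla w_k|^p\,d\mu\le C\eta^{-(2-p)_+}\int_Bw_k\,d|\sigma|+\eta^p\int_{\{w>k\}}|\nabla u|^p\,d\mu. \tag{2.1}$$

We first record a subcritical estimate, following [M1, CGKS].

**Lemma 2.** *Let $\beta=\frac12\min\{\tau,\lambda\}$. Solutions are continuous. If $u$ is a solution in $B(y,2s)$, where $2s\le R_0$, then*
$$G_u(y,r)\le C(r/s)^\beta\big(\operatorname{osc}_{B(y,2s)}u+Ms^\lambda\big),\qquad r\le s.$$

*Proof.* Let $v$ be the replacement in $B(y,s)$. By (2.1) with $k=0$, Lemma 1 and Young's inequality,
$$G_{u-v}(y,s)\le2\eta\,G_u(y,s)+C_\eta Ms^\lambda.$$
From (1.3), Caccioppoli's inequality, local boundedness and the Poincaré inequality, one gets $G_v(y,\theta s)\le C\theta^\tau G_v(y,s)$ for $\theta\le1$; see [CGKS, Lemma 2.12]. Since $G_v(y,s)\le G_u(y,s)$,
$$G_u(y,\theta s)\le(C\theta^\tau+C_\theta\eta)\,G_u(y,s)+C_{\theta,\eta}Ms^\lambda.$$
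Choose $\theta$, and then $\eta$, so that the bracket is at most $\theta^\beta$. Iteration gives $G_u(y,r)\le C(r/s)^\beta(G_u(y,s)+Ms^\lambda)$, and continuity follows by telescoping.

Finally, test (1.1) with $\chi^p(u-u(y))$ for a cutoff $\chi$. This gives $G_u(y,s)\le C(\operatorname{osc}_{B(y,2s)}u+Ms^\lambda)$. ∎

**Proposition 3 (uniform comparison).** *Let $u$ be a solution in $2B$, where $B=B(x,R)$ and $2R\le R_0$. Let $v$ be its replacement in $B$. With $m=MR^\lambda$ and $E=\operatorname{osc}_{2B}u+m$,*
$$\|u-v\|_{L^\infty(B)}\le Cm^\kappa E^{1-\kappa}.$$

*Proof.* Normalize $B$. We may assume $E<\infty$; only this case is used below. By (1.2) and Lemma 2, Lemma 1 applies to
$$\omega=\big(m^{1-p}|\sigma|+E^{-p}|\nabla u|^p\mu\big)\big|_B.$$
Take $\eta=(m/E)^\kappa$ and $D=\eta E=m^\kappa E^{1-\kappa}$. Then $\eta^{-(2-p)_+}m^{p-1}=D^{p-1}$. With $a(k)=\omega(\{w>k\})$, (2.1) becomes
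$$\int_B|\nabla w_k|^p\,d\mu\le CD^{p-1}\int w_k\,d\omega+D^pa(k). \tag{2.2}$$
By Lemma 1 and the inequalities of Hölder and Young,
$$\|w_k\|_{L^q(\omega)}\le CD\Big(a(k)^{\frac{1-1/q}{p-1}}+a(k)^{1/p}\Big)\le CD\,a(k)^{1/p}.$$
The last step uses $q>p$ and $a\le C$. Thus $a(l)\le(CD/(l-k))^q\,a(k)^{q/p}$ for $l>k$.

Since $q/p>1$, Stampacchia's iteration lemma gives $a(k_0)=0$ for some $k_0\le CD$. By (2.2), $w_{k_0}=0$. This holds for both signs of $w$. ∎

**Proof of Theorem A.** Write $O(r)=\operatorname{osc}_{B(x,r)}u$, $E=O(2R)+MR^\lambda$ and $\gamma=\kappa(\lambda-\tau)$. We may assume $E<\infty$. Proposition 3 and (1.3) give, for $r\le\varrho\le R$,
$$O(r)\le A(r/\varrho)^\tau O(\varrho)+C(M\varrho^\lambda)^\kappa\big(O(2\varrho)+M\varrho^\lambda\big)^{1-\kappa}. \tag{2.3}$$
Define the nondecreasing function
$$\Psi(t)=\max\Big\{1,\ \sup_{Re^{-t}\le r\le2R}(R/r)^\tau O(r)/E\Big\},$$
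so that $\Psi(0)=1$. Taking $\varrho=Re^{-s}$ in (2.3) yields
$$\Psi(t)\le A\Psi(s)+Ce^{\tau(t-s)-\gamma s}\Psi(s)^{1-\kappa},\qquad0\le s\le t. \tag{2.4}$$
For parts 1 and 2 we iterate along non-geometric scales, as in [ST].

*Part 1.* Let $t_k=(1+\gamma/\tau)^k+k-1$. Then $\tau(t_{k+1}-t_k)-\gamma t_k=\tau+\gamma-\gamma k$, so $\Psi(t_{k+1})\le(A+Ce^{-\gamma k})\Psi(t_k)$. Hence $\Psi(t_k)\le CA^k$, and $\Psi(t)\le C(1+t)^K$.

*Part 2.* Let $A_1>A$ and $t_k=\frac{\kappa\log A_1}{2\tau}k(k-1)$, so that $e^{\tau(t_{k+1}-t_k)}=A_1^{\kappa k}$. Choose $C_0\ge1$ with $CC_0^{-\kappa}\le A_1-A$. Induction in (2.4) gives $\Psi(t_k)\le C_0A_1^k$. Hence $\Psi(t)\le C\exp\sqrt{2\tau\kappa^{-1}t\log A_1}$.

*Part 3, one-step exponents.* For $r=\vartheta\varrho$, (2.3) holds with $1$ in place of $A$. So the numbers $\Psi_k=\max\{1,\max_{j\le k}\vartheta^{-j\tau}O(\vartheta^jR)/E\}$ satisfy
$$\Psi_{k+1}\le\Psi_k+C\vartheta^{\gamma k}\Psi_k^{1-\kappa}.$$
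By concavity, $\Psi_{k+1}^\kappa\le\Psi_k^\kappa+C\vartheta^{\gamma k}$. Summing in $k$ proves the claim.

*Part 3, $p=2$.* We use the classical telescoping argument. Let $v_j$ be the replacement in $B(x,R_j)$, where $R_j=2^{-j}R$, and let $R_{k+1}<r\le R_k$. On $B(x,r)$,
$$u=v_0+\sum_{j=1}^k(v_j-v_{j-1})+(u-v_k).$$
The function $v_j-v_{j-1}$ is harmonic in $B(x,R_j)$, and is bounded there by $CMR_j^\lambda$ by Proposition 3. Thus (1.3) gives
$$O(r)\le C(r/R)^\tau E\sum_{j=0}^k2^{-j(\lambda-\tau)},$$
which proves the claim. ∎

## 3. A network whose slowest solution is unstable

From now on $p\ne2$ and $\phi(t)=|t|^{p-2}t$.

We build a network whose most slowly decaying $p$-harmonic function $U$ is unstable. We then make tiny changes in the conductances. They push every $p$-harmonic function away from $U$, so that it decays faster. Meanwhile $U$ still solves the equation, now with a tiny right-hand side.

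### 3.1. A homogeneous map of the plane

Let $P=P(y,z)$ be the unique solution of
$$\phi(P-z)+\phi(P+z)+\phi(P-y)=0.$$
It is continuous and even in $z$. Also $P(ty,tz)=tP(y,z)$ for $t\in\mathbb R$, $P(0,z)=0$ and $0<P(1,z)<1$.

For $P,z>0$ with $z\ne P$, the $z$-derivative of the left side is $(p-1)(|P+z|^{p-2}-|P-z|^{p-2})$, which has the sign of $p-2$. So $P(1,\cdot)$ is strictly decreasing on $[0,\infty)$ if $p>2$, and strictly increasing if $p<2$. By the implicit function theorem it is smooth near $0$ and $\pm1$, with nonzero derivative at $\pm1$.

Set
$$H(y,z)=\frac{P(y,z)}{P(1,0)}\quad(p>2),\qquad H(y,z)=\frac{y-P(y,z)}{1-P(1,0)}\quad(p<2).$$
Then $H(0,z)=0$, and $H(y,z)=y\,h(z/y)$ for $y\neq0$. Here $h$ is even, positive and strictly decreasing on $[0,\infty)$, with $h(0)=1$ and $h'(1)<0$.

With $\Lambda=7/(4|h'(1)|)$, define
$$F(y,z)=\Big(H(y,z),\ \tfrac12z+\Lambda\big[H(y,z-y)-H(y,z+y)\big]\Big)$$
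and the norm $\|(y,z)\|=\max\{|y|,|z|/(4\Lambda)\}$. The map $F=(F_1,F_2)$ is smooth near $(1,0)$, and
$$F(1,0)=(1,0),\qquad\partial_zF(1,0)=(0,4). \tag{3.1}$$
Moreover,
$$z\ne0\quad\Longrightarrow\quad F_2(y,z)\ne0\ \text{ and }\ \|F(y,z)\|<\|(y,z)\|. \tag{3.2}$$
Indeed, the square bracket vanishes if $y=0$. Otherwise it has the sign of $z$ and modulus at most $|y|$. So $0<|F_2|\le3\Lambda\|(y,z)\|$. Also $|F_1|<\|(y,z)\|$, because $h<1$ away from $0$.

### 3.2. Two cells

A *cell* is a finite connected graph with linearly ordered vertices and the following structure.

- The first three vertices $\mathsf a,\mathsf b,\mathsf c$ are the *inputs*.
- Every other vertex $i$ has two or three earlier vertices $j$ as *parents*, with weights $w_{ij}>0$. The edges are the parent–child pairs.
- Three non-input vertices $\mathsf a',\mathsf b',\mathsf c'$ are the *outputs*.

Given input values, *forward evaluation* determines the other values $t_i$ successively from
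$$\sum_{j\text{ parent of }i}w_{ij}\,\phi(t_i-t_j)=0.$$
It commutes with affine maps of $\mathbb R$. Two parents with values $t_1,t_2$ and weights $b^{p-1},(1-b)^{p-1}$ produce the value $bt_1+(1-b)t_2$.

The *state* of the input triple is $(y,z)=(t_{\mathsf a}-t_{\mathsf c},\,t_{\mathsf b}-t_{\mathsf a})$, and likewise for the output triple. The *base values* are those obtained from the input $(1,1,0)$, whose state is $(1,0)$. The cell is *regular* if adjacent vertices have different base values.

**Lemma 4.** *For some $\rho\in(0,\frac12]$ there is a regular cell, the* amplifier*, whose forward evaluation maps each input state $\mathbf x$ to the output state $\rho F(\mathbf x)$.*

*Proof.* Suppose part of a cell has been built, with positive base values at all vertices other than $\mathsf c$.

We can compute any convex combination, with positive coefficients, of all existing values. To do so, list the vertices by increasing base value and form successive partial averages using new two-parent vertices. Since $\mathsf c$ is the strict minimum, each partial average has a smaller base value than the next entry. So regularity and positivity are preserved.

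Let $\bar t$ be the arithmetic mean of the existing values. It follows that we can compute $\bar t+\eta\,\Xi$ for any finite list of linear forms $\Xi$ in these values with coefficient sum zero, and any sufficiently small $\eta>0$.

Apply this first to the inputs, with $\Xi=0,\ y,\ \pm z,\ \pm(z-y),\ \pm(z+y)$. Next, for each $\zeta\in\{z,z-y,z+y\}$, add a vertex with equally weighted parents $\bar t+\eta y$ and $\bar t\pm\eta\zeta$. Its value is $\bar t+\eta P(y,\zeta)$. Regularity is preserved, since at the base state $\zeta\in\{0,\pm1\}$ and $0<P(1,\zeta)<1$.

Now $F_1$ and $F_2$ are linear forms in the existing values with coefficient sum zero. Apply the averaging construction again, with $\Xi=F_1,\ F_1+F_2,\ 0$ and a small parameter $\rho$, to obtain $\mathsf a',\mathsf b',\mathsf c'$. ∎

The *reset* cell has three outputs, each with parents $\mathsf a$ and $\mathsf c$. The weights are chosen so that
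$$t_{\mathsf a'}=t_{\mathsf b'}=t_{\mathsf c}+\tfrac{1+\rho}2\,y,\qquad t_{\mathsf c'}=t_{\mathsf c}+\tfrac{1-\rho}2\,y.$$
One more vertex, with equally weighted parents $\mathsf b$ and $\mathsf c$, makes the cell connected. This cell is regular and has output state $\rho(y,0)$.

### 3.3. The network

Fix $s\in\{\frac12,1\}$ and $\Gamma\ge1$. For small $\varepsilon>0$, put
$$\delta_n=\varepsilon e^{-\Gamma n^s},\qquad n_0=0,\qquad n_{l+1}=n_l+\lceil3\log(1/\delta_{n_l})\rceil.$$
Form a chain of cells $n=0,1,\dots$, identifying the outputs of each cell with the inputs of the next. The cells $n_l$ are resets, and all others are amplifiers.

Let $I_n=\{\mathsf a_n,\mathsf b_n,\mathsf c_n\}$ be the inputs of cell $n$, let $V_n$ be its other vertices, and let $W_n=I_n\cup V_n\cup V_{n+1}\cup\cdots$. Let $J$ bound the number of vertices in both types of cell. Label the vertices of $V_n$, in order, by $nJ+1,nJ+2,\dots$.

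Let $U$ be the forward evaluation of the chain from $(1,1,0)$. On cell $n$ it equals $U(\mathsf c_n)$ plus $\rho^n$ times the base values.

In this section $o(1)$ denotes a quantity tending to $0$ as $\varepsilon\to0$, uniformly in $n$. Constants are independent of $\varepsilon$ unless written $C_\varepsilon$.

Give the edge from a parent $j$ to $i$ the conductance $k_{ij}=k_{ji}=\varepsilon^i\tilde w_{ij}$, and put
$$\mathcal Lv(i)=\sum_{j\sim i}k_{ij}\,\phi(v(i)-v(j)).$$
Here $\tilde w_{ij}=w_{ij}+b_i$ if $j$ is the first parent $j(i)$ of $i$, and $\tilde w_{ij}=w_{ij}$ otherwise.

We choose the $b_i$ so that $\mathcal LU=0$ off $I_0$. This requirement reads
$$b_i=-\sum_{i'\text{ child of }i}\varepsilon^{i'-i}\,\tilde w_{i'i}\,\frac{\phi(U(i)-U(i'))}{\phi(U(i)-U(j(i)))}.$$
By regularity the quotients are uniformly bounded. So for small $\varepsilon$ the right side is an affine contraction of $\ell^\infty$, and its fixed point satisfies $b_i=O(\varepsilon)$.

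Finally we introduce the *defects*: in each reset cell $n$, multiply the conductance of the edge $\mathsf a_n\mathsf b_{n+1}$ by $1+\delta_n$. From now on $k_{ij}$ and $\mathcal L$ refer to this modified network. Then $\mathcal LU=0$ off $\bigcup_nI_n$, and
$$|\mathcal LU|\le C_\varepsilon\,\delta_n\,\varepsilon^{nJ}\rho^{n(p-1)}\quad\text{on }I_n. \tag{3.3}$$

Call a bounded function $v$ on $W_n$ *$n$-harmonic* if $\mathcal Lv=0$ on $W_n\setminus I_n$. Given values on $I_n$, such a function exists. It is obtained by minimizing $\sum k_{ij}|v(i)-v(j)|^p$, using truncation and compactness in the product topology.

The conductances are summable, so we may sum by parts against any bounded function. Testing with $(v-\tilde v)_+$ proves the comparison principle for $n$-harmonic functions. Hence the $n$-harmonic extension $T_n$ is unique, commutes with affine maps of $\mathbb R$, obeys the maximum principle, and is $1$-Lipschitz in the supremum norm.

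Define $S_n:\mathbb R^2\to\mathbb R^2$ as follows: an $n$-harmonic function with state $\mathbf x$ on $I_n$ has state $\rho S_n(\mathbf x)$ on $I_{n+1}$. Then $S_n(t\mathbf x)=tS_n(\mathbf x)$ for all $t\in\mathbb R$.

**Lemma 5.** *There are $\theta_0,c_*>0$ such that the following hold for small $\varepsilon$.*

*(a) For an amplifier, $\|S_n(\mathbf x)-F(\mathbf x)\|\le o(1)\|\mathbf x\|$.*

*(b) For an amplifier and $|\theta|\le\theta_0$,*
$$|S_n(1,\theta)-(1,4\theta)|_\infty\le\tfrac12|\theta|+\tfrac12c_*\delta_n.$$

*(c) For a reset, $S_n(y,z)=y\,S_n(1,0)$ and $S_n(1,0)=(1,2c_*\delta_n)+o(1)\delta_n$.*

*Proof.* Let $Y=I_n\cup V_n\cup V_{n+1}$.

*Step 1: uniform approximation.* Let $v$ be $n$-harmonic, with inputs in a fixed bounded set. Dividing $\mathcal Lv(i)=0$ by $\varepsilon^i$ and using the maximum principle gives
$$\sum_{j\text{ parent of }i}w_{ij}\,\phi(v(i)-v(j))=O(\varepsilon).$$
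By continuity and induction over at most $2J$ vertices, $v$ is within $o(1)$ of its forward evaluation on $Y$. With homogeneity, this proves (a).

*Step 2: linearization.* Rescale $U$ affinely so that it takes the base values on cell $n$. Suppose $v$ and $\tilde v$ are within a small $\eta$ of $U$ on $Y$, and put $\psi=v-\tilde v$. By regularity, all edge differences in $Y$ stay away from zero, where $\phi$ is smooth. So for $i\in V_n$,
$$\sum_{j\text{ parent of }i}w_{ij}\,\phi'(U(i)-U(j))\,(\psi(i)-\psi(j))=\varepsilon^{-i}(\mathcal Lv-\mathcal L\tilde v)(i)+O(\varepsilon+\eta)\max_Y|\psi|. \tag{3.4}$$
The left side is a triangular system for $\psi|_{V_n}$, with positive diagonal, that depends only on the type of the cell. With zero right side, it computes the derivative of forward evaluation at the base values.

Let $v_\theta=T_n(1,1+\theta,0)$. Then $|v_\theta-v_0|\le|\theta|$, and $v_0=U+o(1)$ on $Y$ by Step 1. So (3.4) and (3.1) give, for an amplifier,
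$$S_n(1,\theta)-S_n(1,0)=(0,4\theta)+\big(o(1)+O(|\theta|)\big)|\theta|. \tag{3.5}$$

*Step 3: the defects.* Apply (3.4) to $\psi=v_0-U$, which vanishes on $I_n$. If cell $n$ is a reset and $i=\mathsf b_{n+1}$, then
$$-\varepsilon^{-i}\mathcal LU(i)=(c+o(1))\delta_n$$
with a fixed $c>0$. For all other $i\in V_n$ this quantity is $o(1)\delta_n$, because a defect in cell $n+1$ contributes only $O(\varepsilon\delta_{n+1})$.

Let $e_n=\max_{V_n}|\psi|\le1$. In terms of the original $U$, this is $e_n=\rho^{-n}\max_{V_n}|T_nU-U|$. Since $T_{n+1}$ is $1$-Lipschitz, $\max_Y|\psi|\le e_n+e_{n+1}$. Therefore
$$e_n\le C\delta_n+o(1)(e_n+e_{n+1}).$$
Take the supremum over all indices $\ge n$. Since $\delta_n$ decreases, we get $e_n\le C\delta_n$.

The error term in (3.4) is therefore $o(1)\delta_n$. For an amplifier this gives $S_n(1,0)=(1,0)+o(1)\delta_n$.

For a reset it gives $\psi=o(1)\delta_n$ at $\mathsf a_{n+1}$ and $\mathsf c_{n+1}$, and $\psi(\mathsf b_{n+1})=(c'+o(1))\delta_n$ with a fixed $c'>0$. This is the formula for $S_n(1,0)$ in (c), with $c_*=c'/(2\rho)$. Part (b) now follows from (3.5).

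Finally, in a reset the value at $\mathsf b_n$ influences only the extra vertex. Hence $S_n(y,z)=S_n(y,0)=y\,S_n(1,0)$. ∎

Fix $K_1>0$, and define
$$g(n)=\begin{cases}K_1\log(1+n),&s=1,\\ K_1\sqrt n,&s=\frac12,\end{cases}\qquad\quad r_n=\big(\rho^ne^{-g(n)}\big)^{1/\tau}.$$
The oscillation of $U$ on $I_n$ is $\rho^n=r_n^\tau e^{g(n)}$. Harmonic functions decay faster, uniformly between any two scales.

**Proposition 6.** *For small $\varepsilon$, every $m$-harmonic function $v$ satisfies*
$$\operatorname{osc}_{W_n}v\le C_\varepsilon(r_n/r_m)^\tau\operatorname{osc}_{I_m}v,\qquad n\ge m.$$

*Proof.* Let $\rho^n\mathbf x_n$ be the state of $v$ on $I_n$, so that $\mathbf x_{n+1}=S_n(\mathbf x_n)$. By the maximum principle it suffices to prove
$$e^{g(n)}\|\mathbf x_n\|\le C_\varepsilon\,e^{g(m)}\|\mathbf x_m\|. \tag{3.6}$$
A zero state stays zero. For a nonzero state $\mathbf x=(y,z)$, write $\theta=|z/y|\in[0,\infty]$. Write $\mathbf x'=S_n(\mathbf x)$, with ratio $\theta'$. We may assume $\theta_0\le\min\{\frac12,\frac\Lambda5\}$. Then in (i) and (ii) below, both norms are given by the first coordinate.

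There are $\theta_1\in(0,\theta_0]$ and $q_0<1$ such that, for small $\varepsilon$, every amplifier has these properties:

- (i) If $\theta<c_*\delta_n$, then $\|\mathbf x'\|\le(1+c_*\delta_n)\|\mathbf x\|$.
- (ii) If $c_*\delta_n\le\theta\le\theta_0$, then $\theta'\ge2\theta$ and $\|\mathbf x'\|\le(1+\theta)\|\mathbf x\|$.
- (iii) If $\theta\ge\theta_1$, then $\theta'\ge\theta_1$ and $\|\mathbf x'\|\le q_0\|\mathbf x\|$.

Properties (i) and (ii) follow from Lemma 5(b). In (ii) it gives $\theta'\ge3\theta/(1+\theta)$.

For (iii), note that by (3.2), $|F_2|$ is bounded below on the compact set $\{\|\mathbf x\|=1,\ \theta\ge\theta_0\}$. By Lemma 5(a), $\theta\ge\theta_0$ therefore implies $\theta'\ge\theta_1$, for some $\theta_1\in(0,\theta_0]$ independent of $\varepsilon$. For $\theta_1\le\theta\le\theta_0$ the same conclusion follows from (ii), once $c_*\varepsilon\le\theta_1$. Next, $\max\|F\|<1$ on the compact set $\{\|\mathbf x\|=1,\ \theta\ge\theta_1\}$. Lemma 5(a) gives $q_0$ after decreasing $\varepsilon$.

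Along a run of amplifiers, $\theta$ can thus visit the ranges $[0,c_*\delta_n)$, $[c_*\delta_n,\theta_1)$ and $[\theta_1,\infty]$ only in this order. The total growth of the norm in the first two ranges is at most $\exp(c_*\sum_n\delta_n+2\theta_1)\le C$. By Lemma 5(c), a reset at most doubles the norm. So the norm grows by at most a fixed factor over any part of a block $[n_l,n_{l+1}]$.

Now consider a complete block. After its reset, the state is zero or has $\theta\ge c_*\delta_{n_l}$. By (ii) it spends at most $\log_2(1/\delta_{n_l})+C$ steps in the middle range. Property (iii) then applies for at least $\log(1/\delta_{n_l})-C$ steps. Hence
$$\|\mathbf x_{n_{l+1}}\|\le C\,q_0^{\log(1/\delta_{n_l})}\,\|\mathbf x_{n_l}\|,$$
and this factor tends to $0$ as $l\to\infty$.

On the other hand, $n_{l+1}-n_l\le C_\varepsilon(1+n_l^s)$, so $g(n_{l+1})-g(n_l)\le C_\varepsilon$. Thus $e^{g(n)}\|\mathbf x_n\|$ grows by a bounded factor over any part of a block. It does not grow over a complete block once $l$ exceeds a threshold independent of $v$ and $m$. The interval $[m,n]$ consists of complete blocks and at most two partial ones, so (3.6) follows. ∎

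## 4. Proof of Theorem B

Constants may now depend on all the fixed parameters, including $\varepsilon$. Note that $c\le r_{n+1}/r_n\le\frac12$. Put $\mu_n=\varepsilon^{nJ}r_n^p$.

### 4.1. The domain

Make each edge $e$ of cell $n$ an interval of length $r_n$ and mass $k_er_n^p\approx\mu_n$. At each $i\in I_n$, attach an infinite binary tree. Its $2^j$ edges of level $j\ge1$ have length $2^{-j}r_n$ and mass $2^{-j(1+\Theta)}\mu_n$. Mass is spread uniformly on each edge.

Let $\Omega$ be this metric graph, with its path metric and the resulting measure $\mu$. Its completion $X$ is compact. The boundary $\partial\Omega=X\setminus\Omega$ consists of the Cantor sets $Z_i$ of ends of the trees, together with the limit point $x_\infty$ of the cells.

Put $\mu(\partial\Omega)=0$. Let $\nu$ be the uniform measure of mass $\mu_nr_n^{-\Theta}$ on each $Z_i$, $i\in I_n$.

The gradient is the arclength derivative. An affine function with increment $\Delta$ on an edge $e$ has energy $k_e|\Delta|^p$, where $k_e=\mu(e)/\operatorname{length}(e)^p$. On cell edges this agrees with the conductance of Section 3.

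### 4.2. Verification of (H)

Call the cells and the tree edges *pieces*. They form a rooted tree: the children of cell $n$ are cell $n+1$ and the level-one edges attached to $I_n$, and a tree edge has its two usual children.

Let $\ell(Q)$ be the length of the edges of a piece $Q$. Let $\widehat Q$ be the closure of the union of $Q$ and its descendants. A child touches its parent, has comparable mass, and has size ratio in $[c,\frac12]$. Summing geometric series gives
$$\operatorname{diam}\widehat Q\approx\operatorname{diam}(\widehat Q\cap\partial\Omega)\approx\ell(Q),\qquad\mu(\widehat Q)\approx\mu(Q),\qquad\nu(\widehat Q)\approx\frac{\mu(Q)}{\ell(Q)^\Theta}. \tag{4.1}$$
Also $d(x,\partial\Omega)\approx\ell(Q)$ for $x\in Q$. So paths through successive ancestors are John curves.

For a small fixed $c_1$, the balls $B=B(x,r)$ with $r\le2\operatorname{diam}X$ are of two kinds.

*First kind: $r\le c_1d(x,\partial\Omega)$.* Then $2B$ is an interval, or a star with boundedly many arms. On it the density of $\mu$ is comparable to a constant. Doubling and the $1$-Poincaré inequality are immediate for these balls.

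*Second kind: $r>c_1d(x,\partial\Omega)$.* We claim that there is a piece $Q$ with
$$2B\subset\widehat Q,\qquad\ell(Q)\approx r,\qquad\mu(B)\approx\mu(Q). \tag{4.2}$$
Indeed, $x\in\widehat{Q'}$ for some piece $Q'$ with $\ell(Q')\approx r$. If $Q''$ is the grandparent of any piece $Q'$, a path from $\widehat{Q'}$ that leaves $\widehat{Q''}$ has length at least $\ell(Q'')/2$. So going up boundedly many generations, or stopping at cell $0$, gives the first two assertions.

By the John property, $B$ contains a segment of length $\approx r$ in a piece of size $\approx r$. That piece is boundedly many generations from $Q$, which gives the third assertion.

Doubling follows from (4.1) and (4.2). For the $1$-Poincaré inequality, fix $x_0\in Q$. Summing over $Q$ and its descendants $Q'$,
$$\int_{\widehat Q}|u-u(x_0)|\,d\mu\le\sum_{Q'}\mu(\widehat{Q'})\operatorname{osc}_{Q'}u\le C\sum_{Q'}\ell(Q')\int_{Q'}|u'|\,d\mu\le Cr\int_{\widehat Q}|u'|\,d\mu,$$
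and $B\subset\widehat Q\subset CB$.

If $x\in\partial\Omega$, then $B$ also contains some $\widehat{Q'}$ with $\ell(Q')\approx r$. So (4.1) and (4.2) give the codimension condition and uniform perfectness.

Finally, two points of $\Omega$ at distance $r$ lie either in a star as above, or in some $\widehat Q$ with $\ell(Q)\approx r$. Joining them within the star, or through their ancestors up to $Q$, shows that $\Omega$ is uniform.

### 4.3. The exponent $\tau$ is admissible

Let $v$ be $p$-harmonic in $B=B(x,R)$, with $\operatorname{osc}_Bv=1$. Then $v$ is affine on each edge segment in $B$, and the fluxes sum to zero at each vertex in $B$.

If $Q$ is a tree edge with $\widehat Q\subset B$, then $v$ is constant on $\widehat Q$. To see this, test the equation with $(v-v(i))\mathbf 1_{\widehat Q}$, where $i$ is the top vertex of $Q$.

Call a piece *small* if $\ell(Q)<c_2R$, where $c_2$ is chosen so that this forces $\operatorname{diam}\widehat Q<R/2$. Let $y\in B(x,R/2)$ be an interior point of an edge of a piece $Q$. There are three cases.

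- If $Q$ is not small, then $v$ is affine on a segment in $B$ of length at least $cR$ containing $y$. So $|v'(y)|\le C/R$.
- If $Q$ is a small tree edge, then $v'(y)=0$.
- If $Q$ is a small cell $n$, let $m\le n$ be the first small cell. Then $r_m\approx R$, and cell $m$ lies in $B$ together with all its descendants. The trees there carry no flux, so $v|_{W_m}$ is $m$-harmonic. Proposition 6 gives $|v'(y)|\le CR^{-\tau}r_n^{\tau-1}$.

Let $r\le R/6$. Any two points of $\Omega\cap B(x,r)$ are joined by a simple path in $\Omega\cap B(x,R/2)$ of length less than $2r$. Cell $n$ has total length at most $Cr_n$. Integrating $|v'|$ along the path gives
$$\operatorname{osc}_{B(x,r)}v\le C\frac rR+CR^{-\tau}\Big(r\cdot r^{\tau-1}+\sum_{r_n<r}r_n^\tau\Big)\le C\Big(\frac rR\Big)^\tau.$$
The case $r>R/6$ is trivial, so (1.3) holds.

### 4.4. The solution and its datum

Let $u=U$ on the vertices of the cells, extended affinely along their edges. On the tree at $i\in I_n$, let $u$ be affine on each edge $e$ of level $j$. Its increment $\Delta_j$, in the direction away from the root, is defined by
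$$k_e\,\phi(\Delta_j)=2^{-j}\mathcal LU(i).$$
Here $k_e=\varepsilon^{nJ}2^{j(p-1-\Theta)}$, so (3.3) gives
$$|\Delta_j|\le C\,\delta_n^{1/(p-1)}\rho^n\,2^{-j(p-\Theta)/(p-1)}. \tag{4.3}$$

Hence $u$ extends continuously to $X$. Cell $n$ and its trees carry energy at most $C\varepsilon^{nJ}\rho^{np}$. An arc in $X$ can meet $\partial\Omega$ only at its endpoints or at $x_\infty$, so $|u'|$ is an upper gradient of $u$. Thus $u\in N^{1,p}(X)$.

Define $f=\mathcal LU(i)/\nu(Z_i)$ on $Z_i$, and $f(x_\infty)=0$. For Lipschitz $\varphi$, the cells contribute $\sum_i\mathcal LU(i)\varphi(i)$ to the left side of (1.1). By telescoping over levels, the tree at $i$ contributes
$$\mathcal LU(i)\Big(\frac1{\nu(Z_i)}\int_{Z_i}\varphi\,d\nu-\varphi(i)\Big).$$
All sums converge absolutely, and the total is $\int\varphi f\,d\nu$. So $u$ solves the Neumann problem with datum $f$. In both cases below $f\nu$ satisfies (1.2), so by Lemma 1 the identity extends to all $\varphi\in N^{1,p}(X)$.

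By (3.3),
$$|f|\le C\,\delta_n\,\rho^{n(p-1)}r_n^{\Theta-p}\quad\text{on }Z_i,\ i\in I_n. \tag{4.4}$$

Choose $\xi_n\in Z_{\mathsf a_n}$ and $\zeta_n\in Z_{\mathsf c_n}$. Then $d_n\approx r_n$, and $\log(1/d_n)\sim n\tau^{-1}\log(1/\rho)$. Since $U(\mathsf a_n)-U(\mathsf c_n)=\rho^n$ and $\delta_n\to0$, (4.3) shows that for large $n$,
$$|u(\xi_n)-u(\zeta_n)|\ge\tfrac12\rho^n\ge c\,d_n^\tau e^{g(n)}. \tag{4.5}$$

### 4.5. Choice of parameters

We have $r_n\ge e^{-C_2n}$, with $C_2$ depending only on $\rho,\tau,K_1$. We choose $K_1$ first, then $\Gamma$, and finally $\varepsilon$.

*Part 1.* Take $s=1$ and $K_1=K+1$. For large $\Gamma$, (4.4) gives $|f|\le Cr_n$ on $Z_i$, $i\in I_n$. The function $f$ is constant on $Z_i$, and $Z_i$ is at distance at least $r_n$ from the rest of $\partial\Omega$. So $f$ is Lipschitz. The required lower bound follows from (4.5) for large $n$.

*Part 2.* Take $s=\frac12$, $K_1>K\sqrt{\tau^{-1}\log(1/\rho)}$ and $\Gamma=\max\{1,(p-1)K_1\}$. The lower bound again follows from (4.5).

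Put $\alpha=\tau(p-1)-p$, so that $\alpha+\Theta\le0$. Since $\delta_n\rho^{n(p-1)}\le r_n^{\tau(p-1)}$, (4.4) gives $|f|\le Cr_n^{\alpha+\Theta}$ on $Z_i$, $i\in I_n$. It follows that every piece $Q$ satisfies
$$\int_{\widehat Q}|f|\,d\nu\le C\,\ell(Q)^\alpha\mu(Q).$$
For a tree edge this uses (4.1) and $\alpha+\Theta\le0$. For cell $n$ it uses $\sum_{j\ge n}\varepsilon^{jJ}r_j^{\alpha+p}\le C\mu_nr_n^\alpha$.

Every ball meeting $\partial\Omega$ is of the second kind, so (4.2) yields (1.2) with $\lambda=\tau$. Finally,
$$\int|f|^{p'}\,d\nu\le C\sum_n\varepsilon^{nJ}\,r_n^{\,p-\Theta+(\alpha+\Theta)p'}<\infty$$
for small $\varepsilon$, because $e^{-C_2n}\le r_n\le1$. This completes the proof of Theorem B. ∎
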